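\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\scal}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Div}{div}

\title{A Short Proof of the Scaling Limits of a\\ Weakly Perturbed Random Interface}
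\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study corner flip dynamics on a torus with $N$ sites, with a bias of size $N^{-\gamma}$ that pushes the signed area of the interface towards zero. Gon\c{c}alves, Hairer and Ricciuti found the hydrodynamic limit for $\gamma=1$, and proved that the equilibrium fluctuations are of Ornstein--Uhlenbeck type when $N/2$ is prime and $\gamma>\frac67$. We give short proofs of both theorems from one identity for antisymmetric functions of the flips. No block estimate or correlation asymptotics are needed. The same proof gives the fluctuation theorem for all even $N$ and all $\gamma>0$.
\end{abstract}

\tableofcontents

\section{Introduction}

Exclusion processes are among the simplest particle systems for which a macroscopic equation can be derived from the microscopic dynamics. The first step is a law of large numbers for the density, the \textit{hydrodynamic limit}. On $N$ sites and in the diffusive time scale, symmetric jumps lead to the heat equation, and a bias of order $N^{-1}$ adds a Burgers nonlinearity \cite{KOV89,KL99}. The second step concerns the \textit{fluctuations} of the density. In equilibrium they are Gaussian for small bias, while a bias of order $N^{-1/2}$ produces the stochastic Burgers equation \cite{BG97,GJ14}.

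Reading particles and holes as up and down steps turns an exclusion process into an interface that moves by \textit{corner flips}. If the interface is pinned at its endpoints, the biased dynamics are reversible for a measure that depends on the area under the interface \cite{EL15}. Gon\c{c}alves, Hairer and Ricciuti \cite{GHR25} introduced a model on the torus, the \textit{weakly perturbed interface}, in which the area also sets the direction of the bias: downwards when the area is positive, upwards when it is negative.

The two main theorems of \cite{GHR25} identify the hydrodynamic limit and the equilibrium fluctuations of this model. In both, the difficulty is that the quadratic part of the current is multiplied by the sign of the area, which one flip can reverse. For the hydrodynamic limit, this is handled there by a Feynman--Kac estimate and a decomposition of the Dirichlet form over the level sets of the area. For the fluctuations, the tools are a corrected one-block estimate, which imposes $\gamma>\frac67$, and correlation asymptotics obtained by counting with roots of unity, which impose that $N/2$ be prime. We know of no other proof of either theorem.

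\subsection{Main Results}

We prove both theorems without these tools. Theorem~\ref{thm:hydro} is the hydrodynamic limit \cite[Theorem~2.4]{GHR25}, without its assumptions on the initial entropy and on the parity of $N/2$. Theorem~\ref{thm:flucts} is the fluctuation result \cite[Theorem~2.8]{GHR25}, for all even $N$ and all $\gamma>0$. This includes the extensions to general $N$ and to $\gamma>\frac12$ conjectured in that paper.

Both proofs write the troublesome term, up to a small remainder, as the divergence of an explicit \textit{flow}, that is, of a function of a flip that changes sign when the flip is undone. For the fluctuations, the point is that an interface has as many maxima as minima. The drift of the area is therefore a multiple of its sign times the number of corners, and the nonlinear term is this drift multiplied by the average $G$ of a test function over the corners. Weighting the increments of the area by $G$ gives the flow. In this way the changes of sign are what makes the nonlinear term small. For the hydrodynamic limit, a flow of the same form controls the \textit{square} of the replacement error, so the sign does not have to be carried through the estimate.

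Two further observations shorten the argument. The only estimate needed on the invariant measure is that its slopes have a polynomially bounded density with respect to fair coin tosses; its Gaussian limit and its variance then follow from the dynamics. Also, the Sobolev regularity of the hydrodynamic profile follows from the limiting equation, so no microscopic energy estimate is needed.

The general methods are classical. The stationary bound on divergences (Lemma~\ref{lem:fb}) belongs to the theory of Kipnis and Varadhan \cite{KV86} and De Masi, Ferrari, Goldstein and Wick \cite{DFGW89}. We prove it with the forward and backward martingales of Lyons and Zheng \cite{LZ88}, which are used to prove tightness of interface models in \cite{LLTZ24}. The bound out of equilibrium (Lemma~\ref{lem:entropy}) is the entropy production argument of \cite{GPV88}. Telescoping followed by integration by parts is a standard route to replacement lemmas in one dimension \cite{GJS17,GHR25}, and recovering stationary fluctuations from the dynamics is an idea used in \cite{LMO08}. From \cite{GHR25} we keep the martingale framework and the device of passing to a weak limit of the sign, but we use none of its results. Our contribution is the choice of the flows, together with the counting argument in Lemma~\ref{lem:conc}.

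\subsection{Outline}

Section~\ref{sec:model} contains the definitions, the two theorems and the identity common to their proofs. The hydrodynamic limit is proved in Section~\ref{sec:hydro} and the fluctuation theorem in Section~\ref{sec:flucts}. The latter uses only Sections~\ref{sec:model} and~\ref{sec:dynkin}. Appendix~\ref{sec:pde} treats the limiting PDE.

\section{The Model and Main Results}\label{sec:model}

Let $N=2n\ge6$, $\T_N=\Z/N\Z$ and $\T=\R/\Z$. Limits in $N$ are taken along an arbitrary sequence of even integers. The state space is
\[
 \Omega_N:=\{h:\T_N\to\Z \;:\; |h(x)-h(x-1)|=1\text{ for all }x\}.
\]
The slopes of $h$ are $\eta_x:=h(x)-h(x-1)$ and its occupation variables are $\xi_x:=\frac12(1+\eta_x)$. We set
\[
 d_x:=\xi_{x+1}-\xi_x,\qquad
 \kappa_x:=d_x^2=\tfrac12(1-\eta_x\eta_{x+1}),\qquad
 Y:=\sum_x h(x),\qquad S:=\sgn(Y),
\]
with $\sgn(0)=0$. Thus $d_x$ is $1$ at a local minimum, $-1$ at a local maximum and $0$ elsewhere, and $\kappa_x$ is the indicator of a corner. Let $h^x$ be obtained from $h$ by adding $2d_x$ to $h(x)$. This exchanges $\eta_x$ and $\eta_{x+1}$. We write $D_xf(h):=f(h^x)-f(h)$.

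Fix $\gamma>0$ and let $\theta:=\tanh(N^{-\gamma})$. Maxima flip at rate $\frac12(1+\theta S)=(1+e^{-2N^{-\gamma}S})^{-1}$ and minima at rate $\frac12(1-\theta S)$, so that the generator is
\[
 \cL f:=\sum_x c_xD_xf,\qquad c_x:=\tfrac12(\kappa_x-\theta Sd_x)\in[0,1].
\]
We denote by $h^N_t$ the process with generator $N^2\cL$. Define
\[
 \mu_N^*(h):=\frac{w(Y(h))}{\mathcal Z_N},\qquad
 w(y):=e^{-N^{-\gamma}|y|}\ \text{ for }y\ne0,\qquad w(0):=1-\theta,
\]
where $\mathcal Z_N$ makes the total mass one. A height function is determined by its slopes and its area, and $\sum_yw(y)\le3N^\gamma$. Hence
\begin{equation}\label{eq:Zupper}
 \mathcal Z_N\le 3N^\gamma2^N,\qquad
 \mu_N^*\{\eta=\zeta\}\le 3N^\gamma/\mathcal Z_N\quad\text{for all }\zeta\in\{-1,1\}^{\T_N}.
\end{equation}
Exactly $n$ of the heights are odd, so $Y$ has the parity of $n$. For odd $n$ the weight $w(0)$ is never used, and $\mu_N^*$ is the measure of \cite{GHR25}. For even $n$ this weight is needed for invariance.

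\begin{lemma}\label{lem:rev}
The process $h^N$ is reversible with respect to $\mu_N^*$.
\end{lemma}

\begin{proof}
For a flip that raises the area from $y$ to $y+2$, detailed balance reads
\[
 w(y)(1-\theta\sgn(y))=w(y+2)(1+\theta\sgn(y+2)).
\]
This is trivial for $y=-1$. For $y\ge0$ it is the identity $1-\theta=e^{-2N^{-\gamma}}(1+\theta)$. The symmetry $y\mapsto-y-2$ gives the other cases.
\end{proof}

We write $E^*$ for integration against $\mu_N^*$, $\E$ for expectations of the process, and $\|\cdot\|_2$ for the $L^2$ norm of a random variable. The time horizon $T>0$ is arbitrary. Constants $C$ may depend on $\gamma$, $T$ and the initial profile, but not on $N$. The bracket $\scal{\cdot,\cdot}$ denotes both the inner product of $L^2(\T)$ and integration against a measure, and $\cH^s$ is the Sobolev space of order $s$ on $\T$. We use the orthonormal basis given by $e_0=1$ and, for $k\ge1$, by $e_k(u)=\sqrt2\cos(2\pi ku)$ and $e_{-k}(u)=\sqrt2\sin(2\pi ku)$. With $\lambda_k:=2\pi^2k^2$,
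\[
 \tfrac12\Delta e_k=-\lambda_ke_k,\qquad \nabla e_k=\pm\sqrt{2\lambda_k}\,e_{-k}.
\]

\subsection{Hydrodynamic Limit}

The limiting system is
\begin{equation}\label{eq:pde}
 \partial_t\rho=\tfrac12\Delta\rho-\nabla J,\qquad
 \partial_tY=-2\scal{J,1},\qquad\text{where }
 J_t:=\sgn(Y_t)\,\rho_t(1-\rho_t).
\end{equation}
We use the notion of solution from \cite{GHR25}.

\begin{definition}\label{def:weak}
A \textit{weak solution} of \eqref{eq:pde} started at $(\rho_0,Y_0)$ is a pair $\rho\in L^2([0,T],\cH^1)$, $Y\in C([0,T],\R)$ with $0\le\rho\le1$ and
\begin{align*}
 \scal{\rho_0,\phi_0}+\int_0^T\Big(\scal{\rho_t,(\partial_t+\tfrac12\Delta)\phi_t}+\scal{J_t,\nabla\phi_t}\Big)\de t&=0,\\
 Y_0\varphi_0+\int_0^T\Big(Y_t\,\partial_t\varphi_t-2\scal{J_t,1}\varphi_t\Big)\de t&=0
\end{align*}
for all $\phi\in C^{1,2}([0,T]\times\T)$ and $\varphi\in C^1([0,T])$ that vanish at time $T$.
\end{definition}

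\begin{lemma}\label{lem:pde}
A measurable pair $(\rho,Y)$ with $0\le\rho\le1$ is a weak solution if and only if, after changing $\rho$ on a null set of times,
\begin{equation}\label{eq:integrated}
\begin{split}
 \scal{\rho_t,e_k}&=\scal{\rho_0,e_k}+\int_0^t\big(-\lambda_k\scal{\rho_s,e_k}+\scal{J_s,\nabla e_k}\big)\de s,\\
 Y_t&=Y_0-2\int_0^t\scal{J_s,1}\de s
\end{split}
\end{equation}
for all $k\in\Z$ and $t\in[0,T]$. There is at most one such pair for each initial condition.
\end{lemma}

The proof is in Appendix~\ref{sec:pde}. We always take the version of $\rho$ that satisfies \eqref{eq:integrated}. Existence will come from the particle system. Let $\pi_t^N:=\frac1N\sum_x\xi_x(h_t^N)\delta_{x/N}$.

\begin{theorem}[Hydrodynamic Limit]\label{thm:hydro}
Let $\gamma=1$ and $h_0\in\cH^1$. Suppose that, for every $\psi\in C(\T)$,
\begin{equation}\label{eq:initial}
 \frac1{N^2}\sum_xh_0^N(x)\psi\Big(\frac xN\Big)\longrightarrow\scal{h_0,\psi}\quad\text{in probability}.
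\end{equation}
Then \eqref{eq:pde} has a unique weak solution $(\rho,Y)$ started at $\rho_0=\frac12(1+\nabla h_0)$, $Y_0=\scal{h_0,1}$. For every $\phi\in C(\T)$,
\[
 \sup_{t\le T}\big|\scal{\pi_t^N,\phi}-\scal{\rho_t,\phi}\big|\longrightarrow0\quad\text{in probability}.
\]
\end{theorem}

\subsection{Equilibrium Fluctuations}

Now start the process from $\mu_N^*$. The symmetry $h\mapsto-h$ gives $E^*[\xi_x]=\frac12$. The fluctuation field is the element of $\mathcal S'(\T)$ that acts on smooth functions by
\[
 \sU_t^N(\phi):=\frac1{\sqrt N}\sum_x\Big(\xi_x(h_t^N)-\frac12\Big)\phi\Big(\frac xN\Big).
\]
Half of the sites are occupied, so $\sU_t^N(1)=0$.

\begin{definition}
A stationary process $\sU$ with continuous paths in $\mathcal S'(\T)$ is a \textit{stationary solution} of
\begin{equation}\label{eq:OU}
 \partial_t\sU=\tfrac12\Delta\sU+\tfrac12\nabla\dot{\mathscr W}
\end{equation}
if, for every smooth $\phi$, the process $\sU_t(\phi)-\sU_0(\phi)-\frac12\int_0^t\sU_s(\Delta\phi)\de s$ is a martingale in the filtration of $\sU$, with quadratic variation $\frac t4\|\nabla\phi\|_{L^2}^2$.
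\end{definition}

We recall the usual description of the stationary solution with $\sU_t(1)=0$. By polarisation and L\'evy's theorem, there are independent Brownian motions $\beta_k$, $k\ne0$, such that $u_k(t):=\sU_t(e_k)$ satisfies
\begin{equation}\label{eq:OUmodes}
 u_k(t)=e^{-\lambda_kt}u_k(0)+v_k(t),\qquad
 v_k(t):=\sqrt{\lambda_k/2}\int_0^te^{-\lambda_k(t-s)}\de\beta_k(s).
\end{equation}
By stationarity, any finite family of the $u_k$ is the limit in law of the corresponding family $v_k(r+\cdot)$ as $r\to\infty$. This determines the law of $\sU$: its modes are independent stationary Ornstein--Uhlenbeck processes of variance $\frac14$. Conversely, such modes define a solution.

\begin{theorem}[Equilibrium Fluctuations]\label{thm:flucts}
For every $\gamma>0$, the field $\sU^N$ converges in law in $D([0,T],\mathcal S'(\T))$ to the stationary solution of \eqref{eq:OU} with $\sU_t(1)=0$. For every smooth $\phi$ and every $t$,
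\[
 \lim_{N\to\infty}\E\big[\sU_t^N(\phi)^2\big]=\tfrac14\big(\|\phi\|_{L^2}^2-\scal{1,\phi}^2\big).
\]
\end{theorem}

\subsection{Flows}

A \textit{flow} is a family $j=(j_x)_{x\in\T_N}$ of bounded functions on $\Omega_N$ with $j_x(h^x)=-j_x(h)$. Its \textit{divergence} is $\Div j:=\sum_xc_xj_x$. For example, $\cL f$ is the divergence of $(D_xf)_x$. Detailed balance says that $E^*[c_xf(h^x)]=E^*[c_xf(h)]$ for bounded $f$, and therefore
\begin{equation}\label{eq:ibp}
 E^*[f\Div j]=-\frac12\sum_xE^*[c_x\,j_x\,D_xf].
\end{equation}

The two flows that we need have the same form. Let $G$ and $a_x$ be bounded functions on $\Omega_N$ with $D_xa_x=0$. Since $d_x$ changes sign under the flip at $x$,
\begin{equation}\label{eq:flow}
 j_x:=a_xd_x\big(G(h)+G(h^x)\big)
\end{equation}
is a flow. Since $2c_xd_x=d_x-\theta S\kappa_x$, its divergence is
\begin{equation}\label{eq:key}
 \Div j=\sum_xa_x\,(d_x-\theta S\kappa_x)\big(G+\tfrac12D_xG\big).
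\end{equation}
In Section~\ref{sec:hydro} the main term of \eqref{eq:key} will be $G\sum_xa_xd_x$. In Section~\ref{sec:flucts} it will be $-\theta SG\sum_xa_x\kappa_x$.

\section{Hydrodynamic Limit}\label{sec:hydro}

We prove tightness, close the martingale equations by a replacement lemma, and check that every limit point satisfies \eqref{eq:integrated}.

\subsection{Dynkin's Martingales}\label{sec:dynkin}

In this subsection $\gamma$ is arbitrary. Set
\[
 \nabla_N\phi(u):=N\big(\phi(u+\tfrac1N)-\phi(u)\big),\qquad
 \Delta_N\phi(u):=N\big(\nabla_N\phi(u)-\nabla_N\phi(u-\tfrac1N)\big),
\]
and
\[
 Y_t^N:=N^{-2}Y(h_t^N),\qquad S_t^N:=\sgn(Y_t^N),\qquad
 K_t^N(g):=\sum_xg\Big(\frac xN\Big)\kappa_x(h_t^N).
\]
The drift of the height $h(x)$ under $\cL$ is $d_x-\theta S\kappa_x$, and $\sum_xd_x=0$. For smooth $\phi$, Dynkin's formula and summation by parts thus give
\begin{align}
 \scal{\pi_t^N,\phi}&=\scal{\pi_0^N,\phi}+\frac12\int_0^t\Big(\scal{\pi_s^N,\Delta_N\phi}+\theta S_s^NK_s^N(\nabla_N\phi)\Big)\de s+M_t^N(\phi),\label{eq:dynkin}\\
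 Y_t^N&=Y_0^N-\int_0^t\theta S_s^NK_s^N(1)\de s+\widetilde M_t^N.\label{eq:dynkinY}
\end{align}
Here $M^N(\phi)$ and $\widetilde M^N$ are martingales. At a flip at $x$ they jump by $-N^{-2}d_x\nabla_N\phi(\frac xN)$ and $2N^{-2}d_x$ respectively. Their predictable brackets therefore satisfy $\scal{\widetilde M^N}_t\le4t/N$ and
\begin{equation}\label{eq:bracket}
 \scal{M^N(\phi)}_t=\frac1{N^2}\int_0^t\sum_xc_x(h_s^N)\,\nabla_N\phi\Big(\frac xN\Big)^2\de s\le\frac tN\|\nabla\phi\|_\infty^2.
\end{equation}

\subsection{Tightness}\label{sec:tight}

For the rest of this section $\gamma=1$, so that $N\theta\le1$ and $N\theta\to1$. By \eqref{eq:initial}, the event
\begin{equation}\label{eq:bounded}
 |Y_0^N|\le|Y_0|+1
\end{equation}
has probability tending to one. Conditioning on it changes the law of the process by $o(1)$ in total variation, so we assume that \eqref{eq:bounded} holds surely. Then $\max_x|h_0^N(x)|\le CN$, and for smooth $\phi$ assumption \eqref{eq:initial} gives
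\begin{equation}\label{eq:pi0}
 \scal{\pi_0^N,\phi}=\frac1{2N}\sum_x\phi\Big(\frac xN\Big)-\frac1{2N^2}\sum_xh_0^N(x)\nabla_N\phi\Big(\frac xN\Big)\longrightarrow\scal{\rho_0,\phi}
\end{equation}
in probability.

Let $\mathbb M$ be the space of positive measures on $\T$ of mass $\frac12$, with the weak topology. Let $\mathbb B$ be the unit ball of $L^\infty([0,T])$, with the weak-$*$ topology. Both are compact and metrisable.

\begin{proposition}\label{prop:tight}
The triples $(\pi^N,Y^N,S^N)$ are tight in $D([0,T],\mathbb M\times\R)\times\mathbb B$. For every limit point $(\pi,Y,Z)$, almost surely, $\pi$ and $Y$ are continuous and $\pi_t(\mathrm du)=\rho_t(u)\de u$ with $0\le\rho\le1$.
\end{proposition}

\begin{proof}
By Doob's inequality, the martingales in \eqref{eq:dynkin} and \eqref{eq:dynkinY} tend to zero in probability, uniformly on $[0,T]$. The remaining terms are bounded and Lipschitz in time, uniformly in $N$. Since $\mathbb M$ is compact and is metrised by $\sum_k2^{-|k|}|\scal{\pi-\pi',e_k}|$, the Arzel\`a--Ascoli criterion gives tightness and continuity of the limits. The bound $|\scal{\pi_t^N,\phi}|\le\frac1N\sum_x|\phi(\frac xN)|$ passes to the limit and gives the density.
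\end{proof}

\subsection{Replacement Lemma}

A divergence is a sum of $N$ terms, but on average it is no larger than one of them.

\begin{lemma}\label{lem:entropy}
Every flow $j$ satisfies $\int_0^T\big|\E[\Div j(h_t^N)]\big|\de t\le C\max_x\|j_x\|_\infty$.
\end{lemma}

\begin{proof}
Let $f_t$ be one plus the density of the law of $h_t^N$ with respect to $\mu_N^*$. By \eqref{eq:Zupper}, every configuration allowed by \eqref{eq:bounded} has $\mu_N^*$-mass at least $e^{-CN}$. By reversibility, $f_t=e^{tN^2\cL}f_0$. Hence $1\le f_t\le e^{CN}$ and $E^*[f_t]=2$, so that $0\le E^*[f_t\log f_t]\le CN$. Differentiating this entropy and using \eqref{eq:ibp}, we get
\[
 \frac{N^2}2\int_0^T\sum_xE^*[c_x\,D_xf_t\,D_x\log f_t]\de t=E^*[f_0\log f_0]-E^*[f_T\log f_T]\le CN.
\]
We have $(a-b)^2\le(a+b)(a-b)(\log a-\log b)$ for $a,b>0$, and $E^*[c_x(f_t(h)+f_t(h^x))]=2E^*[c_xf_t]\le4$. By the Cauchy--Schwarz inequality,
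\[
 \int_0^T\sum_xE^*\big[c_x|D_xf_t|\big]\de t\le(4NT)^{1/2}(C/N)^{1/2}\le C.
\]
It remains to apply \eqref{eq:ibp} to the density $f_t-1$.
\end{proof}

\begin{lemma}[Replacement Lemma]\label{lem:replacement}
Let $g:\T_N\to[-1,1]$ and $1\le\ell<N$, and set $V:=\frac1N\sum_xg_x\xi_x(\xi_{x+\ell}-\xi_{x+1})$. Then
\[
 \E\int_0^TV(h_t^N)^2\de t\le C\,\frac\ell N .
\]
\end{lemma}

\begin{proof}
Since $\xi_{x+\ell}-\xi_{x+1}=d_{x+1}+\dots+d_{x+\ell-1}$, we have
\[
 V=\sum_za_zd_z,\qquad a_z:=\frac1N\sum_{x=z-\ell+1}^{z-1}g_x\xi_x .
\]
Here $|a_z|\le\ell/N$, and $D_za_z=0$ because $a_z$ involves neither $\xi_z$ nor $\xi_{z+1}$. Moreover $|V|\le1$, and $|D_zV|\le10/N$ because a flip affects at most five terms in the definition of $V$. Take the flow \eqref{eq:flow} with these $a_z$ and with $G=V$. Then $|j_z|\le2\ell/N$, and \eqref{eq:key} gives
\[
 |\Div j-V^2|\le\sum_z|a_z|\big(\theta|V|+|D_zV|\big)\le11\,\ell/N.
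\]
The claim now follows from Lemma~\ref{lem:entropy}.
\end{proof}

\subsection{Characterisation of the Limit Point}

\begin{proof}[Proof of Theorem~\ref{thm:hydro}]
Take a subsequence along which $(\pi^N,Y^N,S^N)$ converges in law to some $(\pi,Y,Z)$. By Skorokhod's representation theorem we may assume that it converges almost surely. The first two components then converge uniformly in time. Note that $\pi^N_t$ determines the occupation variables.

We claim that, for $g\in C(\T)$,
\begin{equation}\label{eq:corners}
 \E\int_0^T\Big|\frac1NK_t^N(g)-2\scal{\rho_t(1-\rho_t),g}\Big|\de t\longrightarrow0.
\end{equation}
Since $\kappa_x=\xi_x+\xi_{x+1}-2\xi_x\xi_{x+1}$, it suffices to show that $P_1^N\to\scal{\rho^2,g}$ in $L^1(\mathrm dt\otimes\mathrm d\mathbb P)$, where $P_\ell^N:=\frac1N\sum_xg(\frac xN)\xi_x\xi_{x+\ell}$. For $\eps\in(0,1)$, let $\iota_\eps$ be a continuous probability density on $\T$ supported in $[0,\eps]$, and define a continuous function on $\mathbb M$ by
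\[
 Q_\eps(\pi):=\iint g(u)\,\iota_\eps(v-u)\,\pi(\mathrm du)\,\pi(\mathrm dv).
\]
Then $Q_\eps(\pi^N)=\sum_{1\le\ell\le\eps N}\frac1N\iota_\eps(\frac\ell N)P_\ell^N$, and the weights add up to $1+o(1)$. By Lemma~\ref{lem:replacement}, the $L^1$ distance between $P_1^N$ and $Q_\eps(\pi^N)$ is at most $C\|g\|_\infty\sqrt\eps+o(1)$. Next, $Q_\eps(\pi_t^N)\to Q_\eps(\pi_t)$ as $N\to\infty$. Finally, $Q_\eps(\pi_t)\to\scal{\rho_t^2,g}$ as $\eps\to0$, by continuity of translations in $L^2(\T)$. Bounded convergence gives \eqref{eq:corners}.

The convergence in \eqref{eq:corners} is strong, so it can be combined with the weak-$*$ convergence $S^N\to Z$ to pass to the limit in \eqref{eq:dynkin} and \eqref{eq:dynkinY}. Using also \eqref{eq:initial} and \eqref{eq:pi0}, we find that almost surely \eqref{eq:integrated} holds with $Z_t\rho_t(1-\rho_t)$ in place of $J_t$.

These two currents agree almost everywhere. Indeed, on $\{t:Y_t\ne0\}$ we have $S_t^N\to\sgn(Y_t)$ pointwise, so $Z_t=\sgn(Y_t)$ for almost every such $t$. On $\{t:Y_t=0\}$, the derivative of the Lipschitz function $Y$ vanishes almost everywhere, which means that $Z_t\scal{\rho_t(1-\rho_t),1}=0$. As $\rho_t(1-\rho_t)\ge0$, this forces $Z_t\rho_t(1-\rho_t)=0=J_t$.

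By Lemma~\ref{lem:pde}, $(\rho,Y)$ is a weak solution, and it is the only one. Thus $\pi^N$ converges in law to a deterministic continuous path. It therefore converges in probability, uniformly in time.
\end{proof}

\section{Equilibrium Fluctuations}\label{sec:flucts}

In this section $\gamma>0$ is arbitrary and the process starts from $\mu_N^*$.

\subsection{Dynkin's Martingales}

Multiplying \eqref{eq:dynkin} by $\sqrt N$ and using $\sum_x\Delta_N\phi(\frac xN)=0$, we obtain
\begin{equation}\label{eq:fluct}
 \sU_t^N(\phi)=\sU_0^N(\phi)+\frac12\int_0^t\sU_s^N(\Delta_N\phi)\de s+\sM_t^N(\phi)+\sB_t^N(\phi),
\end{equation}
where
\[
 \sM_t^N(\phi):=\sqrt N\,M_t^N(\phi),\qquad
 \sB_t^N(\phi):=\frac{\sqrt N}2\int_0^t\theta S_s^NK_s^N(\nabla_N\phi)\de s.
\]
We show that $\sB^N$ vanishes and that $\sM^N$ becomes Brownian. We then solve \eqref{eq:fluct} one Fourier mode at a time.

\subsection{Concentration of the Invariant Measure}

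Let $\nu$ be the uniform probability measure on $\{-1,1\}^{\T_N}$.

\begin{lemma}\label{lem:conc}
Suppose that $V:\{-1,1\}^{\T_N}\to\R$ changes by at most $L>0$ when one coordinate is changed. Then, with $C$ depending only on $\gamma$,
\[
 \mu_N^*\big\{|V(\eta)-\nu(V)|\ge L\sqrt N\log N\big\}\le CN^{-2}.
\]
\end{lemma}

\begin{proof}
We first bound $\mathcal Z_N$ from below. Let $m=\lfloor n/2\rfloor$. There are $\binom{2m}m\ge4^m/N$ paths from $0$ to $0$ with $2m$ steps $\pm1$, and their areas take at most $N^2$ values. By the Cauchy--Schwarz inequality, at least $4^{2m}/N^4\ge2^{N-2}/N^4$ ordered pairs $(\omega,\omega')$ of such paths have equal areas. Concatenate $\omega$ with $-\omega'$ and, if $n$ is odd, append an up step and a down step. This gives distinct elements of $\Omega_N$ with area $0$ or $1$. Since $w(0),w(1)\ge\frac15$, we get $\mathcal Z_N\ge2^N/(20N^4)$.

By \eqref{eq:Zupper}, the law of $\eta$ under $\mu_N^*$ is therefore at most $60N^{\gamma+4}\nu$. The bounded differences inequality \cite{McD89} states that $\nu\{|V-\nu(V)|\ge r\}\le2e^{-2r^2/(NL^2)}$. So the probability in the statement is at most $120N^{\gamma+4}e^{-2(\log N)^2}\le CN^{-2}$.
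\end{proof}

\subsection{The Nonlinear Term}

We need the following classical bound \cite{KV86,LZ88,DFGW89}, whose proof we include.

\begin{lemma}\label{lem:fb}
Every flow $j$ satisfies
\[
 \E\bigg[\sup_{t\le T}\Big(\int_0^t\Div j(h_s^N)\de s\Big)^2\bigg]\le\frac{9T}{N^2}\sum_xE^*[c_xj_x^2].
\]
\end{lemma}

\begin{proof}
Let $A_t:=N^2\int_0^t\Div j(h_s^N)\de s$. Let $I_t$ be the sum of $j_x(h^N_{s-})$ over the flips up to time $t$, where $s$ and $x$ are the time and site of the flip. Then $M:=I-A$ is a martingale with $\E[M_T^2]=N^2T\sum_xE^*[c_xj_x^2]$. Define $\widehat M$ in the same way from the path reversed on $[0,T]$. By Lemma~\ref{lem:rev} it has the same law as $M$. Reversal changes the sign of the contribution of each flip and preserves the time integral. Hence, for $t$ outside the finite set of jump times,
\[
 M_t+(\widehat M_T-\widehat M_{T-t})=-2A_t .
\]
Doob's inequality now gives $\|\sup_{t\le T}|A_t|\|_2\le\frac32\|\sup_{t\le T}|M_t|\|_2\le3\|M_T\|_2$.
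\end{proof}

The next proposition is the main step.

\begin{proposition}\label{prop:B}
For every smooth $\phi$, with $C$ independent of $\phi$,
\[
 \Big\|\sup_{t\le T}|\sB_t^N(\phi)|\Big\|_2\le C\|\Delta\phi\|_\infty\big(N^{-1/2}+N^{-\gamma}\big)\log N .
\]
\end{proposition}

\begin{proof}
By linearity we may assume that $\|\Delta\phi\|_\infty\le1$. Then $g_x:=\nabla_N\phi(\frac xN)$ satisfies
\[
 |g_x|\le1,\qquad\sum_xg_x=0,\qquad\sum_x|g_{x+1}-g_x|\le1 .
\]
Let $K:=\sum_x\kappa_x\ge2$ be the number of corners, let $F:=\sum_xg_x\kappa_x$, and let $G:=F/K\in[-1,1]$. Take the flow \eqref{eq:flow} with this $G$ and with $a_x=1$. Since $\sum_xd_x=0$, identity \eqref{eq:key} becomes
\begin{equation}\label{eq:decomp}
 \theta SF=R-\Div j,\qquad R:=\frac12\sum_x(d_x-\theta S\kappa_x)D_xG .
\end{equation}
The left-hand side is the integrand of $\sB^N(\phi)$. By detailed balance, $\sum_xE^*[c_xj_x^2]\le4NE^*[G^2]$. Lemma~\ref{lem:fb} and stationarity therefore give
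\begin{equation}\label{eq:GR}
 \Big\|\sup_{t\le T}|\sB_t^N(\phi)|\Big\|_2\le3\sqrt T\,\|G\|_2+\frac T2\sqrt N\,\|R\|_2 .
\end{equation}

We next bound $R$ pointwise. The flip at $x$ changes only two corner indicators:
\[
 D_x\kappa_{x+1}=d_x\eta_{x+2},\qquad D_x\kappa_{x-1}=-d_x\eta_{x-1}.
\]
Fix $h$ and write $\tilde g_y:=g_y-G(h)$. Then $D_xG=b_x/K(h^x)$, where
\[
 b_x:=D_xF-G\,D_xK=d_x\big(\tilde g_{x+1}\eta_{x+2}-\tilde g_{x-1}\eta_{x-1}\big).
\]
We have $|b_x|\le4\kappa_x$ and $|D_xK|\le2$, and so $K\le K(h^x)+2\le2K(h^x)$. It follows that $|D_xG-b_x/K|\le16\kappa_x/K^2$. Since $\kappa_xb_x=b_x$,
\[
 K|R|\le16+\Big|\sum_xd_xb_x\Big|+\theta\Big|\sum_xb_x\Big| .
\]
The first sum telescopes. With $q_y:=\frac12(\eta_y+\eta_{y-1}\eta_y\eta_{y+1})\in[-1,1]$,
\[
 \sum_xd_xb_x=\sum_y\tilde g_y\big(\kappa_{y-1}\eta_{y+1}-\kappa_{y+1}\eta_y\big)
 =\sum_y\tilde g_y(q_{y+1}-q_y)=\sum_y(g_{y-1}-g_y)q_y ,
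\]
which is at most $1$ in absolute value. The second sum equals $W_g-GW_1$, where
\[
 W_g:=\sum_xd_x\big(g_{x+1}\eta_{x+2}-g_{x-1}\eta_{x-1}\big)
\]
and $W_1$ is the same sum with $g$ replaced by $1$. Hence
\begin{equation}\label{eq:R}
 |R|\le\frac{17+\theta|W_g|+\theta|W_1|}K .
\end{equation}
In particular $|R|\le C$ always, because $|W_g|,|W_1|\le2K$.

The formulas for $K$, $F$, $W_g$ and $W_1$ define functions on $\{-1,1\}^{\T_N}$ to which Lemma~\ref{lem:conc} applies, with an absolute constant $L$. Their means under $\nu$ are $\frac N2$, $0$, $0$ and $0$. So, outside an event of probability at most $CN^{-2}$,
\[
 K\ge N/4\qquad\text{and}\qquad|F|+|W_g|+|W_1|\le C\sqrt N\log N .
\]
Since $G$ and $R$ are bounded, this and \eqref{eq:R} give
\[
 \|G\|_2\le CN^{-1/2}\log N,\qquad\|R\|_2\le C\big(N^{-1}+\theta N^{-1/2}\log N\big).
\]
We conclude by inserting these bounds into \eqref{eq:GR} and using $\theta\le N^{-\gamma}$.
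\end{proof}

\subsection{The Martingale Part}

We use the martingale central limit theorem in the following form \cite[Theorem~7.1.4]{EK86}. Consider square integrable $\R^d$-valued martingales started at zero, whose jumps are bounded by constants tending to zero. Suppose that their predictable brackets are continuous and converge in probability, for each $t$, to $t\Sigma$, where $\Sigma$ is a deterministic matrix. Then the martingales converge in law to a Brownian motion with covariance $\Sigma$.

\begin{proposition}\label{prop:M}
For smooth $\phi$ and $\psi$, we have $\scal{\sM^N(\phi),\sM^N(\psi)}_t=\int_0^t\Gamma^N(h_s^N)\de s$ for a function $\Gamma^N$ that satisfies
\[
 E^*\big|\Gamma^N-\tfrac14\scal{\nabla\phi,\nabla\psi}\big|\longrightarrow0 .
\]
Consequently, any finite family of the martingales $\sM^N(e_k)$, $k\ne0$, converges in law to the corresponding family $\sqrt{\lambda_k/2}\,\beta_k$.
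\end{proposition}

\begin{proof}
By \eqref{eq:bracket}, $\Gamma^N=\frac1N\sum_xc_x\nabla_N\phi(\frac xN)\nabla_N\psi(\frac xN)$, which is bounded uniformly in $N$. Since $c_x=\frac12\kappa_x+O(\theta)$ and $\nu(\kappa_x)=\frac12$, the first claim follows from Lemma~\ref{lem:conc}. The jumps of $\sM^N(e_k)$ are $O(N^{-3/2})$ and $\frac14\scal{\nabla e_k,\nabla e_l}=\frac12\lambda_k\delta_{kl}$, which gives the second claim.
\end{proof}

\subsection{Characterisation of the Limit Point}

We use twice the following approximation theorem \cite[Theorem~3.2]{Bil99}. Let $X_N$ and $X_{N,r}$ be random elements of a separable metric space. Suppose that $X_{N,r}\to X^{(r)}$ in law as $N\to\infty$, and that $X^{(r)}\to X$ in law as $r\to\infty$. If $X_N$ and $X_{N,r}$ can be coupled so that $\lim_r\limsup_N\E[\operatorname{dist}(X_N,X_{N,r})]=0$, then $X_N\to X$ in law.

\begin{proof}[Proof of Theorem~\ref{thm:flucts}]
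Let $u_k^N(t):=\sU_t^N(e_k)$ and $X_k^N:=\sM^N(e_k)+\sB^N(e_k)$. We have $\frac12\Delta_Ne_k=-\lambda_k^Ne_k$, where $\lambda_k^N:=2N^2\sin^2(\pi k/N)\to\lambda_k$. Solving \eqref{eq:fluct} gives
\begin{equation}\label{eq:duhamel}
 u_k^N(t)=e^{-\lambda_k^Nt}u_k^N(0)+v_k^N(t),
\end{equation}
where
\begin{equation}\label{eq:v}
 v_k^N(t):=\int_0^te^{-\lambda_k^N(t-s)}\de X_k^N(s)=X_k^N(t)-\lambda_k^N\int_0^te^{-\lambda_k^N(t-s)}X_k^N(s)\de s .
\end{equation}

\smallskip\noindent\textit{A uniform bound.}
By \eqref{eq:bracket}, Doob's inequality and Proposition~\ref{prop:B},
\[
 \Big\|\sup_{t\le T}|v_k^N(t)|\Big\|_2\le2\Big\|\sup_{t\le T}|X_k^N(t)|\Big\|_2\le Ck^2 .
\]
If $N$ divides $k$, then $e_k$ is constant on the lattice and $u_k^N=0$. Otherwise $\lambda_k^N\ge8$, and stationarity and \eqref{eq:duhamel} give $\|u_k^N(0)\|_2\le e^{-8T}\|u_k^N(0)\|_2+Ck^2$. Hence, for all $k$ and $N$,
\begin{equation}\label{eq:apriori}
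 \Big\|\sup_{t\le T}|u_k^N(t)|\Big\|_2\le Ck^2 .
\end{equation}
For $0<|k|<N$ and $r\ge0$, it follows from \eqref{eq:duhamel} that
\begin{equation}\label{eq:forget}
 \Big\|\sup_{t\ge r}|u_k^N(t)-v_k^N(t)|\Big\|_2\le Ck^2e^{-8r}.
\end{equation}

\smallskip\noindent\textit{Convergence in law.}
Fix $m$ and consider the modes $0<|k|\le m$ jointly. Propositions~\ref{prop:B} and~\ref{prop:M} hold for every time horizon. Together with the last expression in \eqref{eq:v}, they show that $(v_k^N)\to(v_k)$ in law on bounded time intervals, with $v_k$ as in \eqref{eq:OUmodes}. By stationarity, $(u_k^N)$ has the law of $(u_k^N(r+\cdot))$, which is close to $(v_k^N(r+\cdot))$ by \eqref{eq:forget}. Since $(v_k(r+\cdot))\to(u_k)$ in law as $r\to\infty$, the approximation theorem gives $(u_k^N)\to(u_k)$ in law in $D([0,T],\R^{2m})$.

The zero mode vanishes, and \eqref{eq:apriori} controls the remaining modes:
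\[
 \E\bigg[\sup_{t\le T}\sum_{|k|>m}k^{-6}u_k^N(t)^2\bigg]\le\frac Cm .
\]
By Fatou's lemma the same bound holds for the $u_k$. A second use of the approximation theorem gives $\sU^N\to\sU$ in law in $D([0,T],\cH^{-3})$. As $\cH^{-3}$ embeds continuously in $\mathcal S'(\T)$, this proves the first assertion.

\smallskip\noindent\textit{The variance.}
Let $k,l\ne0$ and $r>0$. By Proposition~\ref{prop:B}, the contribution of $\sB^N$ to \eqref{eq:v} vanishes in $L^2$. The It\^o isometry and Proposition~\ref{prop:M} then give
\[
 \E\big[v_k^N(r)v_l^N(r)\big]\longrightarrow\frac{\lambda_k}2\,\delta_{kl}\int_0^re^{-2\lambda_ks}\de s=\frac14\delta_{kl}\big(1-e^{-2\lambda_kr}\big).
\]
Using stationarity and \eqref{eq:forget}, and letting $r\to\infty$, we get $\E[u_k^N(t)u_l^N(t)]\to\frac14\delta_{kl}$. The Fourier coefficients of a smooth $\phi$ decay faster than any power, so \eqref{eq:apriori} and dominated convergence yield
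\[
 \E\big[\sU_t^N(\phi)^2\big]=\sum_{k,l\ne0}\scal{\phi,e_k}\scal{\phi,e_l}\,\E\big[u_k^N(t)u_l^N(t)\big]
 \longrightarrow\frac14\sum_{k\ne0}\scal{\phi,e_k}^2 .
\]
By Parseval's identity this is the stated limit.
\end{proof}

\appendix

\section{Energy Estimate and Uniqueness of Weak Solutions}\label{sec:pde}

Both the regularity and the uniqueness in Lemma~\ref{lem:pde} come from the energy inequality for the heat equation.

\subsection{Energy Estimate}

\begin{lemma}\label{lem:energy}
Let $\rho$ and $J$ be any bounded measurable functions on $[0,T]\times\T$ that satisfy the first line of \eqref{eq:integrated} for all $k$ and $t$. Then
\[
 \|\rho_t\|_{L^2}^2+\frac12\int_0^t\|\nabla\rho_s\|_{L^2}^2\de s\le\|\rho_0\|_{L^2}^2+2\int_0^t\|J_s\|_{L^2}^2\de s .
\]
\end{lemma}

\begin{proof}
The function $\hat\rho_k(t):=\scal{\rho_t,e_k}$ is Lipschitz, and for almost every $t$
\[
 \frac{\mathrm d}{\mathrm dt}\hat\rho_k^2\le-2\lambda_k\hat\rho_k^2+2\sqrt{2\lambda_k}\,|\hat\rho_k|\,|\scal{J_t,e_{-k}}|\le-\lambda_k\hat\rho_k^2+2\scal{J_t,e_{-k}}^2 .
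\]
Integrate in time and sum over $k$.
\end{proof}

\subsection{Uniqueness of Weak Solutions}

\begin{proof}[Proof of Lemma~\ref{lem:pde}]
Let $(\rho,Y)$ be a weak solution. Since $Y$ is continuous, the second identity in Definition~\ref{def:weak} is equivalent to the second line of \eqref{eq:integrated}. Test functions of the form $\varphi(t)e_k(u)$ give the first line for all $k$ and almost every $t$. Its right-hand side is continuous in $t$, and $\{0\le\rho\le1\}$ is weakly compact in $L^2(\T)$. We can therefore redefine $\rho_t$ at the exceptional times as a weak limit, and \eqref{eq:integrated} then holds for all $t$.

Conversely, \eqref{eq:integrated} gives the first identity in Definition~\ref{def:weak} for finite sums of functions $\varphi(t)e_k(u)$. It extends to all test functions by taking Fej\'er sums in $u$. Lemma~\ref{lem:energy} gives $\rho\in L^2([0,T],\cH^1)$.

Finally, let $(\rho,Y)$ and $(\tilde\rho,\tilde Y)$ satisfy \eqref{eq:integrated} with the same initial condition. Suppose that $\sgn(Y)=\sgn(\tilde Y)$ on an interval $[0,\tau)$. There the currents satisfy $|J-\tilde J|\le|\rho-\tilde\rho|$. Lemma~\ref{lem:energy} applied to the differences, followed by Gronwall's inequality, shows that $\rho=\tilde\rho$ on $[0,\tau]$. Hence also $Y=\tilde Y$ on $[0,\tau]$.

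This applies when $\tau$ is the first zero of $Y\tilde Y$, or $T$ if there is none. If $\tau<T$, then both areas vanish at $\tau$. They stay at zero afterwards, because $\partial_tY^2=-4|Y|\scal{\rho,1-\rho}\le0$, and likewise for $\tilde Y$. So the signs agree on all of $[0,T]$, and the previous paragraph with $\tau=T$ completes the proof.
\end{proof}

\begin{thebibliography}{DFGW89}
\small

\bibitem[BG97]{BG97}
L.~Bertini and G.~Giacomin. Stochastic Burgers and KPZ equations from particle systems. \textit{Comm. Math. Phys.} \textbf{183} (1997), 571--607.

\bibitem[Bil99]{Bil99}
P.~Billingsley. \textit{Convergence of Probability Measures}. Second edition, Wiley, 1999.

\bibitem[DFGW89]{DFGW89}
A.~De~Masi, P.~A.~Ferrari, S.~Goldstein and W.~D.~Wick. An invariance principle for reversible Markov processes. Applications to random motions in random environments. \textit{J. Stat. Phys.} \textbf{55} (1989), 787--855.

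\bibitem[EK86]{EK86}
S.~N.~Ethier and T.~G.~Kurtz. \textit{Markov Processes: Characterization and Convergence}. Wiley, 1986.

\bibitem[EL15]{EL15}
A.~M.~Etheridge and C.~Labb\'e. Scaling limits of weakly asymmetric interfaces. \textit{Comm. Math. Phys.} \textbf{336} (2015), 287--336.

\bibitem[GHR25]{GHR25}
P.~Gon\c{c}alves, M.~Hairer and M.~C.~Ricciuti. Scaling limits of a weakly perturbed random interface model. arXiv:2512.08771 (2025).

\bibitem[GJ14]{GJ14}
P.~Gon\c{c}alves and M.~Jara. Nonlinear fluctuations of weakly asymmetric interacting particle systems. \textit{Arch. Ration. Mech. Anal.} \textbf{212} (2014), 597--644.

\bibitem[GJS17]{GJS17}
P.~Gon\c{c}alves, M.~Jara and M.~Simon. Second order Boltzmann--Gibbs principle for polynomial functions and applications. \textit{J. Stat. Phys.} \textbf{166} (2017), 90--113.

\bibitem[GPV88]{GPV88}
M.~Z.~Guo, G.~C.~Papanicolaou and S.~R.~S.~Varadhan. Nonlinear diffusion limit for a system with nearest neighbor interactions. \textit{Comm. Math. Phys.} \textbf{118} (1988), 31--59.

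\bibitem[KL99]{KL99}
C.~Kipnis and C.~Landim. \textit{Scaling Limits of Interacting Particle Systems}. Springer, 1999.

\bibitem[KOV89]{KOV89}
C.~Kipnis, S.~Olla and S.~R.~S.~Varadhan. Hydrodynamics and large deviation for simple exclusion processes. \textit{Comm. Pure Appl. Math.} \textbf{42} (1989), 115--137.

\bibitem[KV86]{KV86}
C.~Kipnis and S.~R.~S.~Varadhan. Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions. \textit{Comm. Math. Phys.} \textbf{104} (1986), 1--19.

\bibitem[LLTZ24]{LLTZ24}
C.~Labb\'e, B.~Laslier, F.~Toninelli and L.~Zambotti. Convergence of dynamical stationary fluctuations. arXiv:2404.18803 (2024).

\bibitem[LMO08]{LMO08}
C.~Landim, A.~Milan\'es and S.~Olla. Stationary and nonequilibrium fluctuations in boundary driven exclusion processes. \textit{Markov Process. Related Fields} \textbf{14} (2008), 165--184.

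\bibitem[LZ88]{LZ88}
T.~J.~Lyons and W.~Zheng. A crossing estimate for the canonical process on a Dirichlet space and a tightness result. \textit{Ast\'erisque} \textbf{157--158} (1988), 249--271.

\bibitem[McD89]{McD89}
C.~McDiarmid. On the method of bounded differences. In \textit{Surveys in Combinatorics, 1989}, London Math. Soc. Lecture Note Ser. \textbf{141}, Cambridge University Press, 1989, 148--188.

\end{thebibliography}

\end{document}
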